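# Adapted metrics with prescribed rates, exterior powers, and sectional hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a linear cocycle over a flow or a homeomorphism, we give a necessary and sufficient condition for the existence of a metric whose instantaneous expansion rates satisfy prescribed convex constraints, which may vary from point to point. For flows, we also describe the uniform closure of the set of all attainable rate functions. We deduce that every $k$-sectional hyperbolic set, in any dimension, has a smooth adapted metric, which can be chosen to induce a given invariant volume. This proves conjectures of Araujo–Salgado and of Araujo–Coelho–Salgado. We also characterize $k$-sectional hyperbolicity by pointwise conditions on one quadratic form, and we classify the dominated splittings of all exterior powers of a cocycle.

## 1. Introduction

Let $X$ be a $C^1$ vector field on a smooth $d$-manifold $M$, with flow $X_t$. Let $\Gamma$ be a compact invariant set in the interior of $M$. It is *$k$-sectional hyperbolic* if there are a continuous invariant splitting $T_\Gamma M=E\oplus F$, with $\dim E=\ell\ge1$ and $\dim F\ge k\ge 2$, and positive constants $C,\alpha_1,\alpha_2,\alpha_3$ such that

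$$
\begin{gathered}
\|DX_t|_{E_x}\|\le Ce^{-\alpha_1t},\qquad
\|DX_t|_{E_x}\|\,\|(DX_t|_{F_x})^{-1}\|\le Ce^{-\alpha_2t},\\
|\det DX_t|_L|\ge C^{-1}e^{\alpha_3t}
\end{gathered}\tag{1}
$$

for all $x\in\Gamma$, all $t\geq0$ and all $k$-planes $L\subset F_x$. The case $k=2$ is *sectional* hyperbolicity, and $k=\dim F$ is *singular* hyperbolicity. We do not require the singularities to be hyperbolic. A metric is *adapted* if (1) holds with $C=1$.

### 1.1. Previous results

Araujo and Salgado [AS] proved three theorems.

- Theorem A: an invariant splitting $E\oplus F$ is dominated if and only if the induced splitting of the exterior power of degree $\dim F$ is dominated.
- Theorem B: a sufficient condition for singular hyperbolicity in dimension three, in terms of one field of quadratic forms.
- Theorem C: three-dimensional singular hyperbolic sets have adapted metrics.

They conjectured that adapted metrics exist for all sectional and $k$-sectional hyperbolic sets (Conjectures 1 and 2), and likewise for diffeomorphisms (Conjecture 3).

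Gourmelon [Go] had obtained $C=1$ in the first two inequalities of (1). Salgado and Coelho [SC] extended Theorem C to singular hyperbolic sets with $\dim E=1$. Araujo, Coelho and Salgado [ACS] extended it to all singular hyperbolic sets. For $k=2$, they treated hyperbolic sets and sets where $F$ has an additional strongly partially hyperbolic splitting. They left open the general case [ACS, Conjecture 2] and, for conservative flows, the existence of a singular-adapted metric with invariant volume [ACS, Conjecture 1].

Characterizations by quadratic forms appear in [AS2] and [Sa]. They use, respectively, the linear Poincaré flow away from singularities and the pseudo-Euclidean singular values of $DX_t$ studied by Wojtkowski [Wo].

A separate line of work uses the convex geometry of the space of inner products. In discrete time, Bochi [Bo, Proposition 4.1], following Bochi and Navas [BN], constructed metrics whose one-step logarithmic singular values are majorized by long-time averages; see also [Ka]. This essentially gives Theorem 1 below for discrete time and constraints independent of the point. It yields Conjecture 3 of [AS], which I therefore do not claim as new. Related continuous-time constructions give sharp constant upper bounds for sums of the largest rates [KMP, MP].

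### 1.2. Setting

Let $(f_t)_{t\in\mathbb T}$, with $\mathbb T=\mathbb R$ or $\mathbb Z$, be a continuous action on a compact metric space $\Gamma$. Let $A_t(x):V_x\to V_{f_tx}$ be a continuous linear cocycle on a real vector bundle $V$ of rank $d$. Fix a continuous invariant splitting

$$V=V^1\oplus\dots\oplus V^m$$

with ranks $d_1,\dots,d_m$. It need not be dominated, and $m=1$ is allowed.

Divide the coordinates of $\mathbb R^d$ into blocks of sizes $d_1,\dots,d_m$. Let $W$ be the group of permutations preserving each block. Let $\mathfrak a^+$ be the cone of vectors that are nonincreasing within each block. Write $\xi\preccurlyeq\eta$ (*majorization*) if $\xi\in\operatorname{conv}(W\eta)$.

A *form* is a continuous field of symmetric bilinear forms on $V$, and a *metric* is a positive definite form. A form is *split* if it makes the $V^i$ mutually orthogonal. For a split inner product $p$ and a split form $b$ on one fibre, let $\operatorname{eig}_p b\in\mathfrak a^+$ list the eigenvalues of $b$ relative to $p$, block by block. For split inner products $p,q$ and a split metric $g$, put

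$$\Delta(p,q)=\tfrac12\log\operatorname{eig}_pq,\qquad \sigma_t^g(x)=\Delta\big(g_x,(A_t^*g)_x\big).$$

Thus $\sigma^g_t$ lists the logarithmic singular values of the maps $A_t|_{V^i}$. The *Lyapunov vector* of an invariant probability measure $\mu$ is

$$\lambda(\mu)=\lim_{t\to\infty}\frac1t\int\sigma_t^g\,d\mu .$$

It does not depend on $g$.

For $\mathbb T=\mathbb R$, call a form $b$ *regular* if $\dot b=\frac{d}{dt}\big|_{t=0}A_t^*b$ exists everywhere and is continuous. Regular functions are defined in the same way. For smooth forms and $A_t=DX_t$, the derivative $\dot b$ is the Lie derivative $L_Xb$. For $\mathbb T=\mathbb Z$, every form counts as regular. The *rate function* of a regular split metric is

$$r^g=\tfrac12\operatorname{eig}_g\dot g\quad(\mathbb T=\mathbb R),\qquad r^g=\sigma_1^g\quad(\mathbb T=\mathbb Z).$$

### 1.3. Results

**Theorem 1 (variable constraints).** *Let $\Omega\subset\Gamma\times\mathbb R^d$ be open, with nonempty, convex, $W$-invariant fibres $\Omega_x$. Put $h(x,a)=\sup_{\xi\in\Omega_x}\langle a,\xi\rangle$. The following are equivalent.*

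*(a) Some regular split metric $g$ satisfies $r^g(x)\in\Omega_x$ for every $x\in\Gamma$.*

*(b) For every ergodic $\mu$ there is an integrable function $u$ with $u(x)\in\Omega_x$ almost everywhere and $\int u\,d\mu=\lambda(\mu)$.*

*(c) For every ergodic $\mu$ and every nonzero $a\in\mathfrak a^+$, we have $\langle a,\lambda(\mu)\rangle<\int h(x,a)\,d\mu(x)$.*

*Suppose these conditions hold, and a regular split metric $g^0$ satisfies the constraint on a closed invariant set $\Lambda\subset\Gamma$. Then $g$ can be chosen equal to $g^0$ near $\Lambda$.*

For flows we can approximately prescribe the rates themselves. Call a continuous function $\varphi:\Gamma\to\mathfrak a^+$ *formally attainable* if there are a regular split metric $g^0$ and a split form $B$ such that $\operatorname{eig}_{g^0}B=\varphi$ on $\Gamma$, and $B=\frac12\dot g^0$ at the fixed points of the flow.

Every rate function is formally attainable. If there are no fixed points and the bundles $V^i$ are trivial, then every continuous $\varphi$ is formally attainable.

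**Theorem 2 (attainable rates).** *Let $\mathbb T=\mathbb R$. A formally attainable function $\varphi$ is a uniform limit of rate functions if and only if*

$$\lambda(\mu)\preccurlyeq\int\varphi\,d\mu\quad\text{for every ergodic }\mu. \tag{2}$$

So the rate functions have the same uniform closure as the formally attainable solutions of (2). Some condition at fixed points is necessary, since at a fixed point with $A_t=\mathrm{Id}$ every rate function vanishes.

The next three theorems strengthen Theorems C, B and A of [AS], respectively.

**Theorem 3 (adapted metrics).** *Suppose $\Gamma$ satisfies (1).*

*(i) For any $0<\alpha_i'<\alpha_i$, there is a $C^\infty$ Riemannian metric on $M$ for which (1) holds with $C=1$ and rates $\alpha_i'$.*

*(ii) Let $\omega$ be a smooth positive density on $M$. Suppose that $\operatorname{div}_\omega X\le0$ throughout $\Gamma$, or that $\operatorname{div}_\omega X\ge0$ throughout $\Gamma$. Then there is a $C^\infty$ adapted metric whose Riemannian volume is $\omega$.*

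This proves Conjectures 1 and 2 of [AS] and Conjectures 1 and 2 of [ACS].

**Theorem 4 (a pointwise criterion).** *Let $\ell\ge 1$ and $2\le k\le d-\ell$. A compact invariant set $\Gamma$ of $X$ is $k$-sectional hyperbolic with $\dim E=\ell$ if and only if there are a $C^\infty$ field $J$ of nondegenerate quadratic forms of index $\ell$ near $\Gamma$, and a continuous function $\delta:\Gamma\to(-\infty,0)$, such that at every point of $\Gamma$:*

*(i) $L_XJ-\delta J$ is positive definite;*

*(ii) the roots $\rho_1\le\dots\le\rho_d$ of $\det(L_XJ-\rho J)$, which are real by (i), satisfy $\rho_{\ell+1}+\dots+\rho_{\ell+k}>0$.*

*If $\ell=1$ and $k=d-1$, condition (ii) may be replaced by $\delta<\operatorname{tr}(J^{-1}L_XJ)$.*

In coordinates where $J$ is constant, this trace is $2\operatorname{tr}DX$. Thus the test $\delta<0<\delta_2$, with $\delta_2=2\operatorname{tr}DX-\delta$, that [AS] apply to the geometric Lorenz attractor is also necessary, for a suitable $J$.

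For the last result, return to general cocycles. An invariant bundle $U$ *dominates* $U'$ if

$$\|A_t|_{U'_x}\|\,\|(A_t|_{U_x})^{-1}\|\le Ce^{-ct}\qquad(x\in\Gamma,\ t\ge0)$$

for some $C,c>0$. A metric is adapted to this domination if $C=1$ is possible.

Take $V^1\oplus\dots\oplus V^m$ to be the finest dominated splitting, with $V^i$ dominating $V^{i+1}$. For $I\subset\{1,\dots,d\}$, put $\xi_I=\sum_{i\in I}\xi_i$. If $I$ has $k_i$ elements in the $i$th block, put

$$V_I=\wedge^{k_1}V^1\otimes\dots\otimes\wedge^{k_m}V^m\subset\wedge^{|I|}V.$$

For a family $\mathcal F$ of $k$-element sets, put $V_{\mathcal F}=\sum_{I\in\mathcal F}V_I$, and let $\mathcal F^c$ be the family of the remaining $k$-element sets.

**Theorem 5 (exterior powers).**

*(i) Suppose $\Gamma$ is not a disjoint union of two nonempty closed invariant sets. The dominated splittings of $\wedge^kV$ into two bundles are exactly the splittings $V_{\mathcal F}\oplus V_{\mathcal F^c}$, where $\mathcal F$ is nonempty, proper and $W$-invariant, and*

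$$\lambda(\mu)_I>\lambda(\mu)_{I'}\quad\text{for all ergodic }\mu,\ I\in\mathcal F,\ I'\in\mathcal F^c. \tag{3}$$

*In particular, if some exterior power has a dominated splitting, then so does $V$.*

*(ii) For any $\Gamma$, there is one metric on $V$ whose induced metrics are adapted to all dominated splittings of all exterior powers.*

Theorem A of [AS] corresponds to the family whose only member is $\{1,\dots,k\}$. The hypothesis in (i) is needed. Over two fixed points with generators $\operatorname{diag}(1,0,0,0)$ and $\operatorname{diag}(0,0,0,-1)$, the bundle $\wedge^2V$ has a dominated splitting, while $V$ has none.

To my knowledge, Theorems 1–5 are new apart from the cases covered by §1.1. Theorems 3(i), 4 and 5 use only constant constraints, whereas Theorems 2 and 3(ii) use variable ones. The repeated midpoints in §3 adapt an idea of Bochi [Bo]. Section 4 uses one-dimensional convex integration in the sense of Gromov [Gr]. The local constancy argument in §6 is of a kind familiar from Anosov representations.

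## 2. Preliminaries

For $\xi,\eta\in\mathfrak a^+$, the following are equivalent [MOA]:

- $\xi\preccurlyeq\eta$;
- in each block, the partial sums of $\xi$ are at most those of $\eta$, and the total sums are equal;
- $\langle a,\xi\rangle\le\langle a,\eta\rangle$ for all $a\in\mathfrak a^+$.

A convex $W$-invariant set containing $\eta$ contains every $\xi\preccurlyeq\eta$.

Let $\Sigma$ be the set of unit vectors of $\mathfrak a^+$. For $\xi\in\mathfrak a^+$, rearranging $a$ into $\mathfrak a^+$ does not decrease $\langle a,\xi\rangle$. So vectors $a\in\Sigma$ suffice to separate $\xi$ from a convex $W$-invariant set. In particular, if $K$ is such a set and is compact, then

$$\operatorname{dist}(\xi,K)=\max\Big\{0,\ \max_{a\in\Sigma}\big(\langle a,\xi\rangle-\max_{\eta\in K}\langle a,\eta\rangle\big)\Big\}. \tag{4}$$

For inner products $p,q$ and $0\le\theta\le1$, the weighted geometric mean is

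$$p\#_\theta q=p\big((p^{-1}q)^\theta\,\cdot\,,\cdot\big).$$

In a basis diagonalizing both, it has entries $p_i^{1-\theta}q_i^\theta$. It is smooth in its arguments and commutes with linear isomorphisms and exterior powers. It satisfies $p\#_\theta q=q\#_{1-\theta}p$, and it is split if $p$ and $q$ are split.

The following lemma is classical.

**Lemma 6.** *For split inner products on one fibre,*

$$\Delta(p,p'')\preccurlyeq\Delta(p,p')+\Delta(p',p''), \tag{5}$$

$$\Delta(p\#_\theta q,\ p'\#_\theta q')\preccurlyeq(1-\theta)\Delta(p,p')+\theta\Delta(q,q'). \tag{6}$$

*Proof.* Work in one block. The sum of the first $j$ entries of $\Delta(p,p')$ is the least $c$ such that $\wedge^jp'\le e^{2c}\wedge^jp$. This gives the partial sum inequalities in (5).

In matrices, $p\#_\theta q=p^{1/2}(p^{-1/2}qp^{-1/2})^\theta p^{1/2}$. By the Löwner–Heinz inequality this is monotone in $q$, and by symmetry also in $p$. Hence $\wedge^jp'\le e^{2c}\wedge^jp$ and $\wedge^jq'\le e^{2c'}\wedge^jq$ imply

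$$\wedge^j(p'\#_\theta q')\le e^{2((1-\theta)c+\theta c')}\wedge^j(p\#_\theta q).$$

This gives the partial sum inequalities in (6). In both cases the total sums agree, because the top exterior power is one-dimensional. ∎

In particular, the Euclidean norm $|\Delta(p,q)|$ is a distance, and it satisfies the scalar version of (6).

**Curves.** For $\mathbb T=\mathbb R$, the *speed* of a $C^1$ curve $\gamma$ of split inner products is

$$v_\gamma(s)=\tfrac12\operatorname{eig}_{\gamma(s)}\gamma'(s)=\lim_{t\downarrow0}\frac1t\Delta(\gamma(s),\gamma(s+t)).$$

The limit is uniform on compact intervals. For $\mathbb T=\mathbb Z$, curves are sequences, $v_\gamma(s)=\Delta(\gamma(s),\gamma(s+1))$, and $\int_0^t$ means the sum over $0\le s<t$. In both cases Lemma 6 gives

$$\Delta(\gamma(0),\gamma(t))\preccurlyeq\int_0^tv_\gamma(s)\,ds,\qquad v_{\gamma\#_\theta\tilde\gamma}\preccurlyeq(1-\theta)v_\gamma+\theta v_{\tilde\gamma}. \tag{7}$$

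The first inequality also holds for piecewise $C^1$ curves. The curve $s\mapsto(A_s^*g)_x$ has speed $r^g(f_sx)$. Therefore

$$\sigma_t^g(x)\preccurlyeq\int_0^tr^g(f_sx)\,ds,\qquad \lambda(\mu)\preccurlyeq\int r^g\,d\mu. \tag{8}$$

**Time averages.** For $\mathbb T=\mathbb R$ and any form $b$, the form

$$S_\tau b=\frac1\tau\int_0^\tau A_t^*b\,dt$$

is regular, with derivative $(A_\tau^*b-b)/\tau$. It tends uniformly to $b$ as $\tau\to0$. If $b$ is regular, the derivatives converge uniformly too. The same holds for functions.

**Subadditive families.** We use the following theorem of Schreiber [Sch, Theorem 1]. Let $(\Phi_t)$ be a jointly continuous subadditive family over a continuous flow or map of a compact metric space. Then

$$\lim_{t\to\infty}\frac1t\max\Phi_t=\sup_{\nu\text{ ergodic}}\ \lim_{t\to\infty}\frac1t\int\Phi_t\,d\nu. \tag{9}$$

## 3. Proof of Theorem 1

Assume (a). By (8), we have $\lambda(\mu)=\sum_wc_w\,w\int r^g\,d\mu$ for some convex weights $c_w$. Then $u=\sum_wc_w\,wr^g$ proves (b).

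Condition (b) implies (c), because $\langle a,u(x)\rangle<h(x,a)$ whenever $a\ne0$ and $u(x)$ lies in the open set $\Omega_x$.

Now assume (c). Fix $g^0$ and $\Lambda$ as in the statement. If none are given, take any regular split metric and $\Lambda=\varnothing$. Write $\sigma_t=\sigma_t^{g^0}$.

### Step 1. A uniform finite-time inequality

If $Y$ is a compact metric space, an open subset of $Y\times\mathbb R^d$ with nonempty convex fibres has a continuous section through each of its points. To see this, glue locally constant sections by a partition of unity.

Choose a sequence $(u_j)$ that is uniformly dense in the continuous sections of $\Omega$. Put

$$K^n_x=\operatorname{conv}\{wu_j(x):j\le n,\ w\in W\},\qquad h_n(x,a)=\max_{\xi\in K_x^n}\langle a,\xi\rangle.$$

The sets $K^n\subset\Omega$ with these fibres are compact. The functions $h_n$ are continuous and increase to $h$.

Each $\xi\in\Omega_x$ is interior to a simplex with vertices among the $u_j(x)$, and this persists for nearby $(x,\xi)$. So every compact subset of $\Omega$ lies in some $K^n$.

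By ergodic decomposition, (c) holds for every invariant probability measure. By (5), the family $\langle a,\sigma_t\rangle$ is subadditive for $a\in\Sigma$. Hence $\langle a,\lambda(\mu)\rangle$ is an infimum of continuous functions of $(\mu,a)$. The functions

$$(\mu,a)\longmapsto\langle a,\lambda(\mu)\rangle-\int h_n(x,a)\,d\mu(x)$$

are therefore upper semicontinuous on a compact space. They decrease with $n$, and by monotone convergence they are eventually negative at each point. By compactness, one of them has a negative maximum. Fix this $n$.

Apply (9) to the system $(x,a)\mapsto(f_tx,a)$ on $\Gamma\times\Sigma$, with

$$\Phi_t(x,a)=\langle a,\sigma_t(x)\rangle-\int_0^th_n(f_sx,a)\,ds.$$

The ergodic measures of this system have the form $\mu\times\delta_a$. We obtain $T=2^N$ such that

$$\langle a,\sigma_T(x)\rangle<\int_0^Th_n(f_sx,a)\,ds\qquad(x\in\Gamma,\ a\in\Sigma). \tag{10}$$

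### Step 2. Solving the problem on orbit segments

Call a curve $\gamma$ of split inner products on $V_x$, defined on $[0,T]$, *admissible at $x$* if

$$\gamma(0)=g^0_x,\qquad\gamma(T)=(A_T^*g^0)_x,\qquad v_\gamma(s)\in\Omega_{f_sx}\ \text{ for all }s.$$

We construct admissible curves $\gamma_x$ depending continuously on $x$, in the $C^1$ topology if $\mathbb T=\mathbb R$.

*Existence at one point.* Let $P_x$ be the set of integrals $\int_0^Tv(s)\,ds$, where $v$ is continuous and $v(s)\in\Omega_{f_sx}$. This set is nonempty, open, convex and $W$-invariant. For $a\in\Sigma$, the set

$$\{(s,\xi):\xi\in\Omega_{f_sx},\ \langle a,\xi\rangle>h_n(f_sx,a)\}$$

is open with nonempty convex fibres, so it has a continuous section. By (10), it follows that $\langle a,\sigma_T(x)\rangle<\sup_{P_x}\langle a,\cdot\rangle$. The separation theorem now gives $\sigma_T(x)\in P_x$.

Write $\sigma_T(x)=\int_0^Tv$ accordingly. Choose a $g^0_x$-orthonormal basis, compatible with the splitting, in which $(A_T^*g^0)_x=\operatorname{diag}(e^{2\sigma_T(x)_i})$. Then the curve

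$$\gamma(s)=\operatorname{diag}\Big(\exp\Big(2\int_0^sv_i\Big)\Big)$$

is admissible, since its speed is a rearrangement of $v(s)$ within blocks.

*Local families.* Trivialize the bundles $V^i$ near $x$. For $y$ near $x$, add to $\gamma(s)$ the correction

$$\Big(1-\frac sT\Big)(g^0_y-g^0_x)+\frac sT\big((A_T^*g^0)_y-(A_T^*g^0)_x\big).$$

The resulting curves have the required endpoints. Since $\Omega$ is open, they are admissible for $y$ sufficiently close to $x$.

*Gluing.* Start with $\gamma^{(0)}_x(s)=(A_s^*g^0)_x$. This curve has the required endpoints for every $x$, and it is admissible on an open set $U_0\supset\Lambda$.

Choose finitely many local admissible families $\gamma^j$, defined on open sets $U_j$, and continuous functions $\chi_j:\Gamma\to[0,1]$ supported in $U_j\setminus\Lambda$, so that the sets $\{\chi_j=1\}$ cover $\Gamma\setminus U_0$. Define successively

$$\gamma_x^{(j)}=\gamma_x^{(j-1)}\#_{\chi_j(x)}\gamma_x^j,$$

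leaving the curve unchanged for $x\notin U_j$.

The endpoints are preserved. The weight $\chi_j(x)$ is constant along each curve, so (7) applies. Thus $\gamma^{(j)}$ is admissible wherever $\gamma^{(j-1)}$ is, and also wherever $\chi_j=1$. The last family $\gamma$ is admissible everywhere and equals $\gamma^{(0)}$ near $\Lambda$.

The pairs $(f_sx,v_{\gamma_x}(s))$ form a compact subset of $\Omega$. Increase $n$ so that $K^n$ contains them.

### Step 3. A periodic solution, and halving its period

Define split inner products $G(x,s)$ on $V_x$ by

$$A_s(y)^*G(f_sy,s)=\gamma_y(s)\qquad(0\le s\le T).$$

Then $G(x,0)=G(x,T)=g^0_x$. So $G$ extends to a continuous function on $\Gamma\times\mathbb T$ with period $T$ in $s$.

The curve $t\mapsto A_t(x)^*G(f_tx,s+t)$ is a concatenation of linear images of pieces of admissible curves. Its speed at time $t$ lies in $K^n_{f_tx}$. By (7),

$$\big\langle a,\Delta\big(G(x,s),A_t(x)^*G(f_tx,s+t)\big)\big\rangle\le\int_0^th_n(f_ux,a)\,du \tag{11}$$

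for all $x$, $s$, $t\ge0$ and $a\in\Sigma$.

Put $G_0=G$ and

$$G_{j+1}(x,s)=G_j(x,s)\ \#_{1/2}\ G_j(x,s+T/2^{j+1}),$$

where $j<N$ in discrete time. Since $\#_{1/2}$ is symmetric, $G_j$ has period $T/2^j$. The right side of (11) does not depend on $s$, so by (6) every $G_j$ satisfies (11). Moreover, $G_j(x,s)=g^0_x$ on a neighbourhood of $\Lambda$ independent of $j$ and $s$.

If $\mathbb T=\mathbb Z$, then $g=G_N$ is independent of $s$. Inequality (11) with $t=1$, together with (4), gives $r^g(x)\in K^n_x$. This finishes the discrete case.

### Step 4. Continuous time

Let

$$\eta(\tau)=\sup\{|\Delta(G(x,s),G(x,s'))|:x\in\Gamma,\ |s-s'|\le\tau\}.$$

By uniform continuity, $\eta(\tau)\to0$ as $\tau\to0$. By (6), each $G_j$ has the same modulus of continuity $\eta$ in $s$, and stays within a distance of $g^0$ that is bounded independently of $j$.

Put $\tau=T/2^j$ and $p=G_j(\cdot,0)$. All estimates below are uniform in $x$ as $j\to\infty$.

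Let $C_0=\max\{|\xi|:(x,\xi)\in K^n\}$. Taking $a$ in (11) parallel to the vector being estimated shows that this vector has norm at most $C_0t$. Hence

$$|\Delta(p,A_t^*p)|\le C_0\tau+\eta(\tau)\qquad(0\le t\le\tau),$$

and consequently

$$e^{-o(1)}p\le S_\tau p\le e^{o(1)}p. \tag{12}$$

Since $G_j$ has period $\tau$, inequality (11) with $s=0$ and $t=\tau$ gives

$$\langle a,\sigma^p_\tau(x)/\tau\rangle\le h_n(x,a)+o(1),$$

uniformly in $a\in\Sigma$. By (4), the vector $\sigma_\tau^p(x)/\tau$ is within $o(1)$ of $K_x^n$. In particular it is bounded.

Half the derivative of $S_\tau p$ is $(A_\tau^*p-p)/(2\tau)$. Its eigenvalues relative to $p$ are

$$\frac{e^{2\sigma_\tau^p(x)_i}-1}{2\tau}=\frac{\sigma^p_\tau(x)_i}{\tau}+O(\tau).$$

Set $g=S_\tau p+(g^0-S_\tau g^0)$. The term in parentheses tends to zero together with its derivative, and $p$ is uniformly comparable to $g^0$. By (12), for large $j$ the form $g$ is a regular split metric, and

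$$r^g(x)=\sigma_\tau^p(x)/\tau+o(1).$$

Since $K^n$ is compact and $\Omega$ is open, we have $r^g(x)\in\Omega_x$ for all $x$ once $j$ is large. Finally, $S_\tau p=S_\tau g^0$ near $\Lambda$, so $g=g^0$ there. ∎

## 4. Proof of Theorem 2

Necessity follows from (8). For sufficiency, assume (2) and fix $\varepsilon>0$. Let $g^0$ and $B$ be as in the definition of formal attainability.

Let $\Omega_x$ be the open $\varepsilon$-neighbourhood of $\operatorname{conv}(W\varphi(x))$. By (2), some convex combination $u=\sum_wc_w\,w\varphi$ verifies Theorem 1(b). Apply Theorem 1 with $\Lambda$ equal to the fixed point set. We get $g$ with $r^g(x)\in\Omega_x$ for all $x$, and $g=g^0$ near $\Lambda$. Put $R=\frac12\dot g$.

Write $g=g^0(P\cdot,P\cdot)$ with $P$ positive and $g^0$-self-adjoint, and replace $B$ by $B(P\cdot,P\cdot)$. Now $\operatorname{eig}_gB=\varphi$, and $B=R$ on $\Lambda$.

For a continuous field $Z$ of $g$-skew-adjoint operators preserving the splitting, put $B^Z=B(e^Z\cdot,e^Z\cdot)$. Every $B^Z$ has eigenvalues $\varphi$, so these forms are uniformly bounded.

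We measure forms by their operator norm relative to $g$, and also use the seminorm

$$\|Y\|_*=\sup_{x\in\Gamma}\ \sup_{0\le t\le1}\Big|\int_0^t(A_u^*Y)_x\,du\Big|.$$

It is bounded by a constant times the uniform norm. Let $\mathcal C$ be the closure, for this seminorm, of the set of all $B^Z$ in the space of split forms. We show that $R$ is uniformly close to $\mathcal C$, and then correct $g$.

### Step 1. Two averaging facts

**(A)** *If the forms $Y_n$ are uniformly bounded, $\|Y_n\|_*\to0$, and $\rho$ is a continuous function, then $\|\rho Y_n\|_*\to0$.*

For regular $\rho$, integration by parts gives $\|\rho Y\|_*\le(\|\rho\|_\infty+\|\dot\rho\|_\infty)\|Y\|_*$. The general case follows by approximating $\rho$ uniformly.

**(B)** *Let $\psi$ be a regular function with $\dot\psi>0$ on a compact set $Q$. Let $H(x,s)$ be a continuous family of forms that is $1$-periodic with mean zero in $s$, and vanishes for $x\notin Q$. Then $\|H(\cdot,N\psi(\cdot))\|_*\to0$ as $N\to\infty$.*

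By Fejér's theorem, it suffices to treat $H_j(x)e^{2\pi ijs}$, where $j\ne0$ and $H_j$ vanishes outside $Q$. Write $H_j=\dot\psi\,\widetilde H$ with $\widetilde H$ continuous. By uniform approximation we may assume that $\widetilde H$ is regular. Integration by parts then gives, uniformly in $x$ and $t\in[0,1]$,

$$\int_0^te^{2\pi ijN\psi(f_ux)}\,\dot\psi(f_ux)\,(A_u^*\widetilde H)_x\,du=O(1/N).$$

### Step 2. Convex combinations

Call a compact set *small* if some regular function has positive derivative on it. Every nonfixed point $x$ has a small neighbourhood. Indeed, choose $\tau>0$ with $f_\tau x\ne x$. Then the function $S_\tau(\operatorname{dist}(\cdot,x))$ has positive derivative at $x$.

**Claim.** *If $Y\in\mathcal C$ and $\rho:\Gamma\to[0,1]$ is continuous with small support, then $(1-\rho)Y+\rho B^{Z'}\in\mathcal C$ for every $Z'$.*

By (A), it suffices to treat $Y=B^Z$. For $\eta>0$ and $s\in[0,1]$, put

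$$\chi(x,s)=\max\big\{0,\ \min\{1,\ s/\eta,\ (\rho(x)-s)/\eta\}\big\}.$$

This extends continuously and $1$-periodically in $s$. On $[0,1]$, it agrees with the indicator of $[0,\rho(x)]$ outside a set of length at most $2\eta$. Define

$$D(x,s)=B_x^{(1-\chi(x,s))Z+\chi(x,s)Z'}.$$

Its mean $\overline D$ over $s$ is uniformly within $O(\eta)$ of $(1-\rho)B^Z+\rho B^{Z'}$. The difference $D-\overline D$ vanishes outside the support of $\rho$.

Choose a regular $\psi$ with $\dot\psi>0$ on that support. Each form $D(\cdot,N\psi(\cdot))$ equals $B^{Z''}$ for some continuous field $Z''$. By (B), these forms converge to $\overline D$ in $\|\cdot\|_*$, so $\overline D\in\mathcal C$. Letting $\eta\to0$ proves the claim.

### Step 3. Approximating $R$

At a point $x$, diagonalize $R_x$ in a $g$-orthonormal basis compatible with the splitting. Since $r^g(x)\in\Omega_x$, the form $R_x$ is at distance less than $\varepsilon$ from a convex combination of the forms $\operatorname{diag}(w\varphi(x))$.

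Each of these forms is obtained from $B_x$ by an orthogonal change of basis in each block. The changes can be taken of determinant one, because sign changes preserve diagonal forms. They are then exponentials of skew-adjoint operators, which we extend to continuous fields. So, on a neighbourhood of $x$, the form $R$ is within $\varepsilon$ of a fixed convex combination of forms $B^Z$.

Near $\Lambda$ we use $B$ itself, and at other points we use small neighbourhoods. A partition of unity gives

$$R'=\sum_{j=0}^q\rho_jB^{Z_j},\qquad\|R-R'\|_\infty<\varepsilon.$$

Here $Z_0=0$, $\rho_j\ge0$, $\sum\rho_j=1$, and $\rho_j$ has small support for $j\ge1$.

Replacing $R'$ by $(1-\eta)R'+\eta B$ with $\eta$ small, we may assume that $\rho_0>0$ everywhere. Applying the claim successively with the weights $\rho_j/(\rho_0+\dots+\rho_j)$ shows that $R'\in\mathcal C$.

### Step 4. Correcting the metric

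Choose $Z$ so that $Y=B^Z-R'$ has $\|Y\|_*$ as small as we wish. Put

$$b=-\int_0^1\!\!\int_0^tA_u^*Y\,du\,dt.$$

This is a regular split form, with

$$\|b\|_\infty\le\|Y\|_*,\qquad\dot b=Y-\int_0^1A_t^*Y\,dt.$$

Hence $g'=g+2b$ is a regular split metric arbitrarily close to $g$, and

$$\tfrac12\dot g'=B^Z+(R-R')-\int_0^1A_t^*Y\,dt.$$

The first term has eigenvalues $\varphi$ relative to $g$. The other two have total norm less than $\varepsilon+\|Y\|_*$. So every coordinate of $r^{g'}-\varphi$ has absolute value less than $2\varepsilon$ when $\|Y\|_*$ is small enough. ∎

## 5. Sectional hyperbolic flows

In this section $A_t=DX_t$ on $V=T_\Gamma M$.

**Lemma 7.** *For every regular form $b$ on $T_\Gamma M$, there are $C^\infty$ symmetric tensors $b_n$ on $M$ such that $b_n\to b$ and $L_Xb_n\to\dot b$ uniformly on $\Gamma$.*

*Proof.* First consider a regular function $u$ on $\Gamma$, and fix $\varepsilon>0$. Choose $\tau\le1$ so that $S_\tau u$ and its derivative are within $\varepsilon$ of $u$ and $\dot u$. Choose a smooth function $\tilde u$ on $M$ with $|\tilde u-u|<\varepsilon\tau$ on $\Gamma$.

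The function $S_\tau\tilde u$ is $C^1$ near $\Gamma$, and its derivative along $X$ is $(\tilde u\circ X_\tau-\tilde u)/\tau$. On $\Gamma$, it is within $2\varepsilon$ of $u$, and this derivative is within $3\varepsilon$ of $\dot u$. Approximating it by smooth functions in the $C^1$ topology proves the scalar version of the lemma.

Now embed $M$ in a Euclidean space with coordinates $z_i$. Let $Y_i$ be the orthogonal projection of the $i$th coordinate vector to $TM$. Then

$$b=\sum_{i,j}b(Y_i,Y_j)\,dz_i\otimes dz_j .$$

The coefficients are regular functions, with derivatives

$$\dot b(Y_i,Y_j)+b([X,Y_i],Y_j)+b(Y_i,[X,Y_j]).$$

Approximate them as above, symmetrically in $i,j$, and apply the Leibniz rule. ∎

If $b$ is a metric, then $b_n$ is positive definite near $\Gamma$ for large $n$. After a change away from $\Gamma$, it is a Riemannian metric on $M$.

The *split part* of a Riemannian metric is the orthogonal sum of its restrictions to $E$ and $F$. The inequalities (1) depend only on the split part. If $b$ is a regular split metric, the split parts of the $b_n$ converge to $b$ together with their derivatives. Their rate functions therefore converge uniformly to $r^b$.

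### Proof of Theorem 3

Use the splitting $E\oplus F$ and write $\xi=(\xi^E,\xi^F)$. Let $O(\alpha')\subset\mathbb R^d$ be defined by

$$\xi_i^E<-\alpha_1',\qquad\xi_j^F-\xi_i^E>\alpha_2',\qquad\sum_{j\in I}\xi_j^F>\alpha_3',$$

for all $i,j$ and all $k$-element sets $I$ of indices of $F$. This set is open, convex and $W$-invariant.

If $r^g$ takes values in $O(\alpha')$, then so does $\sigma_t^g/t$ for every $t>0$, by (8). The least expansion factor of $k$-volume in $F$ is the product of the $k$ smallest singular values. Hence (1) holds for $g$, with $C=1$ and rates $\alpha'$.

**(i)** By (1), every Lyapunov vector lies in $O(\alpha')$. Apply Theorem 1 with $\Omega_x=O(\alpha')$, and then Lemma 7.

**(ii)** Put $D=\operatorname{div}_\omega X$ and $O=O(0,0,0)$. The set $O$ is an open convex cone. Let $\zeta$ have entries $-1/\ell$ in the $E$ block and $1/(d-\ell)$ in the $F$ block. Then $\zeta\in O$, and its entries sum to zero. Define

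$$\pi_x(\xi)=\xi+\frac{D(x)-\sum_i\xi_i}{d}\,(1,\dots,1),\qquad\Omega_x=\pi_x^{-1}(O).$$

The set $\Omega$ is open, with convex $W$-invariant fibres. The fibres contain large multiples of $\zeta$, so they are nonempty.

We check Theorem 1(b). Let $\mu$ be ergodic. Then $\lambda(\mu)\in O$, and by Liouville's formula its entries sum to $\overline D=\int D\,d\mu$.

If $\overline D=0$, the sign hypothesis gives $D=0$ almost everywhere, and we take $u=\lambda(\mu)$. Otherwise, choose $\eta>0$ with $\lambda(\mu)-\eta\zeta\in O$, and put

$$u(x)=\frac{D(x)}{\overline D}\big(\lambda(\mu)-\eta\zeta\big)+\eta\zeta.$$

Since $D/\overline D\ge0$, we have $u(x)\in O$. Its entries sum to $D(x)$, so $u(x)\in\Omega_x$. Its integral is $\lambda(\mu)$.

Theorem 1 gives $g$ with $\pi_x(r^g(x))\in O$ for all $x$. Let $g_n$ be the Riemannian metrics from Lemma 7. Define smooth functions $\psi_n$ by requiring $e^{2\psi_n}g_n$ to have volume $\omega$. Uniformly on $\Gamma$,

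$$X\psi_n=\frac{D-\frac12\operatorname{tr}_{g_n}L_Xg_n}{d}\longrightarrow\frac{D-\sum_ir_i^g}{d}.$$

Multiplying a metric by $e^{2\psi_n}$ adds $X\psi_n$ to every rate. So the rate functions of the split parts of $e^{2\psi_n}g_n$ converge uniformly to $x\mapsto\pi_x(r^g(x))$. By compactness, for large $n$ they take values in $O(\alpha')$ for some positive $\alpha'$. ∎

### Proof of Theorem 4

*Necessity.* By Theorem 1, there is a regular split metric $g$ whose rate function $(r^E,r^F)$ takes values in $O$. Put

$$J=(-g|_E)\oplus g|_F,\qquad\delta=\max r^E+\min\{0,\min r^F\}.$$

Then $2\max r^E<\delta<\min\{0,2\min r^F\}$, so $\dot J-\delta J$ is positive definite. The roots of $\det(\dot J-\rho J)$ are the entries of $2r^g$, so (ii) holds. These strict inequalities persist under the approximation in Lemma 7.

*Sufficiency.* Put $Q=L_XJ-\delta J$. The eigenvalues $\nu_1\ge\dots\ge\nu_d$ of $J$ relative to $Q$ are nonzero, and exactly $\ell$ of them are negative. The roots $\rho$ are the numbers $\delta+1/\nu_i$. In particular, $\rho_\ell<\delta<\rho_{\ell+1}$, and $\rho_{\ell+i}=\delta+1/\nu_i$ for $1\le i\le d-\ell$.

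Let $L$ be a $k$-plane on which $J$ is positive definite. By Cauchy interlacing, the eigenvalues $\nu_1'\ge\dots\ge\nu_k'$ of $J|_L$ relative to $Q|_L$ satisfy $0<\nu_i'\le\nu_i$. Therefore

$$\operatorname{tr}_{J|_L}(L_XJ|_L)=\sum_{i=1}^k\Big(\delta+\frac1{\nu_i'}\Big)\ge\rho_{\ell+1}+\dots+\rho_{\ell+k}\ge c, \tag{13}$$

where $c>0$ is uniform by compactness. This is an infinitesimal form of a volume estimate in [Wo].

By (i), for every $v\ne0$ the function

$$t\longmapsto\exp\Big(-\int_0^t\delta(X_sx)\,ds\Big)J(DX_tv) \tag{14}$$

is strictly increasing. Hence, for $t>0$, the map $DX_t$ sends the nonzero vectors of $\{J\ge0\}$ into $\{J>0\}$.

The standard cone criterion (see [AS2]) says that this strict invariance gives a continuous invariant splitting $E\oplus F$ in which $F$ dominates $E$, $\dim E=\ell$, and $J$ is negative definite on $E$ and positive definite on $F$.

For nonzero $v\in E$, the function (14) is negative and increasing. Thus $|J(DX_tv)|\le e^{t\max\delta}|J(v)|$ for $t\ge0$, and $E$ is uniformly contracted.

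For a $k$-plane in $F$, the logarithmic derivative of its $J$-volume is half the trace in (13). So this volume grows by a factor of at least $e^{ct/2}$. This proves (1).

*The case $\ell=1$, $k=d-1$.* Put $\Theta=\operatorname{tr}(J^{-1}L_XJ)=\sum_i\rho_i$. Condition (ii) says that $\rho_1<\Theta$, so it follows from $\delta<\Theta$.

Conversely, suppose (ii) holds, and replace $\delta$ by the midpoint of $\rho_1$ and $\min\{\delta,\Theta\}$. This value is negative and smaller than $\Theta$. No root lies between the old and new values, so (i) persists. ∎

## 6. Proof of Theorem 5

We use two known facts.

First, a dominated splitting into two bundles is determined by the rank of its dominating bundle. For $V$, the possible ranks are $d_1+\dots+d_i$ with $1\le i<m$ [BDV, Appendix B].

Second, let $s_1(n,x)\ge\dots\ge s_d(n,x)$ be the logarithmic singular values of $A_n(x)$. Bochi and Gourmelon [BG, Theorem A] proved that a dominated splitting with dominating rank $i$ exists if and only if there is $c>0$ such that

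$$s_i(n,x)-s_{i+1}(n,x)\ge cn$$

for all $x$ and all large $n$. For flows one applies this to the time-one map; the splitting is then invariant under the flow by uniqueness.

**Sufficiency in (i).** Let $\mathcal F$ be as in the statement. The set

$$O_{\mathcal F}=\{\xi:\xi_I>\xi_{I'}\text{ for all }I\in\mathcal F,\ I'\in\mathcal F^c\}$$

is open, convex and $W$-invariant. By (3), it contains $\lambda(\mu)$ for every ergodic $\mu$. Theorem 1 gives a metric $g$ with rates in $O_{\mathcal F}$. By compactness and (8), there is $c>0$ such that

$$(\sigma_t^g)_I-(\sigma_t^g)_{I'}\ge ct\qquad(t\ge0,\ I\in\mathcal F,\ I'\in\mathcal F^c).$$

The logarithmic singular values of $\wedge^kA_t$ on $V_{\mathcal F}$ are the numbers $(\sigma_t^g)_I$ with $I\in\mathcal F$, and likewise for $\mathcal F^c$. So $V_{\mathcal F}$ dominates $V_{\mathcal F^c}$, and the metric induced by $g$ is adapted.

**Necessity in (i).** Suppose $\wedge^kV=U\oplus U'$, where $U$ has rank $q$ and dominates $U'$. Fix a split metric. The logarithmic singular values of $\wedge^kA_n(x)$ are the sums $s(n,x)_I$ with $|I|=k$. For large $n$, the $q$ largest sums exceed all the others by at least $cn$.

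Let $\mathcal F(n,x)$ be the family of index sets of these $q$ sums. It is locally constant in $x$.

The vector $s(n+1,x)$ differs from both $s(n,x)$ and $s(n,f_1x)$ by a uniformly bounded amount. Hence, for all large $n$,

$$\mathcal F(n,x)=\mathcal F(n+1,x)=\mathcal F(n,f_1x).$$

For a flow, local constancy also implies constancy along orbits. So the family is a locally constant invariant function of $x$, independent of $n$. By the hypothesis on $\Gamma$, it is a constant family $\mathcal F$.

Suppose the transposition $(i,i+1)$ does not preserve $\mathcal F$. It then sends some $I\in\mathcal F$ to some $I'\in\mathcal F^c$, and

$$s_i(n,x)-s_{i+1}(n,x)=|s(n,x)_I-s(n,x)_{I'}|\ge cn$$

for all $x$ and all large $n$. By the Bochi–Gourmelon theorem, $i$ is the last index of a block. Thus every adjacent transposition within a block preserves $\mathcal F$, and $\mathcal F$ is $W$-invariant.

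Since $V^i$ dominates $V^{i+1}$, we have $s(n,x)=\sigma_n(x)$ for all large $n$. Integrating the gap inequality, dividing by $n$ and letting $n\to\infty$ gives (3).

By the sufficiency part, $V_{\mathcal F}\oplus V_{\mathcal F^c}$ is a dominated splitting with dominating rank $q$. By uniqueness it equals $U\oplus U'$. If $m=1$, there is no nonempty proper $W$-invariant family, which proves the last assertion of (i).

**Proof of (ii).** By uniqueness, the exterior powers have only finitely many dominated splittings. Partition $\Gamma$ into finitely many open and closed invariant sets on which all the corresponding families $\mathcal F(n,x)$ are constant.

The necessity argument used the hypothesis on $\Gamma$ only to obtain this constancy. It therefore applies on each piece, with the finest dominated splitting of that piece.

On each piece, apply Theorem 1 to the intersection of the finitely many sets $O_{\mathcal F}$. As in the sufficiency part, the resulting metric is adapted to all the splittings at once. Together, these metrics define the required metric on $V$. ∎

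## References

- **[AS]** V. Araujo, L. Salgado, *Dominated splitting for exterior powers and singular hyperbolicity*, arXiv:1204.4843.
- **[AS2]** V. Araujo, L. Salgado, *Infinitesimal Lyapunov functions for singular flows*, Math. Z. 275 (2013); arXiv:1201.2550.
- **[ACS]** V. Araujo, V. Coelho, L. Salgado, *Adapted metrics for singular hyperbolic flows*, arXiv:1806.05572.
- **[Bo]** J. Bochi, *Ergodic optimization of Birkhoff averages and Lyapunov exponents*, Proc. ICM 2018; arXiv:1712.01612.
- **[BG]** J. Bochi, N. Gourmelon, *Some characterizations of domination*, Math. Z. 263 (2009); arXiv:0808.3811.
- **[BN]** J. Bochi, A. Navas, *A geometric path from zero Lyapunov exponents to rotation cocycles*, arXiv:1112.0397.
- **[BDV]** C. Bonatti, L. J. Díaz, M. Viana, *Dynamics Beyond Uniform Hyperbolicity*, Springer, 2005.
- **[Go]** N. Gourmelon, *Adapted metrics for dominated splittings*, Ergodic Theory Dynam. Systems 27 (2007), 1839–1849.
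- **[Gr]** M. Gromov, *Partial Differential Relations*, Springer, 1986.
- **[Ka]** C. Kawan, *A convex optimization approach to the Lyapunov exponents*, arXiv:2307.05400.
- **[KMP]** C. Kawan, A. Matveev, A. Pogromsky, *Remote state estimation problem: towards the data-rate limit along the avenue of the second Lyapunov method*, arXiv:2005.02112.
- **[MOA]** A. W. Marshall, I. Olkin, B. C. Arnold, *Inequalities: Theory of Majorization and Its Applications*, 2nd ed., Springer, 2011.
- **[MP]** A. Matveev, A. Pogromsky, *Contraction theory: Hausdorff–Riemann measures as set-based Lyapunov functions*, arXiv:2603.02797.
- **[Sa]** L. Salgado, *Singular hyperbolicity and sectional Lyapunov exponents of various orders*, arXiv:1611.04072.
- **[SC]** L. Salgado, V. Coelho, *Adapted metrics for codimension one singular hyperbolic flows*, arXiv:1707.09249.
- **[Sch]** S. J. Schreiber, *On growth rates of subadditive functions for semiflows*, J. Differential Equations 148 (1998), 334–350.
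- **[Wo]** M. Wojtkowski, *Monotonicity, J-algebra of Potapov and Lyapunov exponents*, Proc. Sympos. Pure Math. 69 (2001), 499–521.
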